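\documentclass{amsart}
\usepackage{fullpage,amssymb,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title{Nilpotent zero schemes and the cohomology of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
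The cohomology ring of a flag variety is the coordinate ring of the zero scheme $Z$ of a principal nilpotent vector field. In this paper we take up the question, going back to Akyildiz, Carrell and Lieberman, of whether the cohomology ring of a Schubert variety $Y$ is the coordinate ring of $Y\cap Z$. The answer is known to be positive in type A. We settle the question for every Schubert variety of every classical group: the answer is positive exactly when the Zariski tangent space of $Y$ at each torus-fixed point is spanned by invariant curves. We also give explicit combinatorial forms of this criterion. We then determine, in all Lie types, the partial flag varieties in which the answer is always positive. Finally, we show that the tangent space criterion fails in types $E_6$, $E_7$ and $E_8$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

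This paper compares two finite-dimensional algebras attached to a Schubert variety: its cohomology ring, and the ring of functions on the zero scheme of a nilpotent vector field. We work over $\CC$, and cohomology has complex coefficients.

Let $G$ be a simple algebraic group with Borel subgroup $B$. A principal nilpotent element of the Lie algebra of $B$ defines a vector field on $G/B$ with a single zero, and its zero scheme $Z$ satisfies $\CC[Z]\cong H^*(G/B)$ (see \cite{AC}). For each Schubert variety $X_w$ this isomorphism induces a surjection
\[
\psi_w\colon \CC[X_w\cap Z]\longrightarrow H^*(X_w),
\]
where the intersection is scheme-theoretic. The question of whether $\psi_w$ is an isomorphism goes back to Akyildiz, Carrell and Lieberman \cite{ACL}. It asks whether the equations of a Schubert variety account for all the relations in its cohomology. A positive answer is known for smooth Schubert varieties \cite{AC} and for Grassmannians \cite{AA}, and Akyildiz, Lascoux and Pragacz \cite{ALP} obtained one throughout type A. In other types, Carrell \cite{C95}, Brion and Carrell \cite{BC}, and Hausel and Rychlewicz \cite{HR} recover the cohomology by deforming the vector field and then passing to the \emph{reduced} total space of the deformation (see also \cite{CK}). This does not determine $X_w\cap Z$ itself.

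Call $X_w$ \textbf{curve-spanned} if its Zariski tangent space at every torus-fixed point is spanned by the tangent lines to the torus-stable curves in $X_w$. We prove the following, with terminology as in Section~\ref{sec:background}.
\begin{enumerate}
\item In every classical type, and in type $G_2$, the map $\psi_w$ is an isomorphism if and only if $X_w$ is curve-spanned (Theorems~\ref{thm:BD} and~\ref{thm:C}, Corollary~\ref{cor:G2}).
\item In types B and D this holds if and only if the minimal elements outside the Bruhat interval $[1,w]$ satisfy a simple condition on their reduced words (Theorem~\ref{thm:BD}). In type C it holds if and only if $X_w$ is defined by incidence conditions between mutually orthogonal subspaces (Theorem~\ref{thm:C}).
\end{enumerate}
The last two sections include the exceptional groups.
\begin{enumerate}
\item[(3)] For any $G$, the answer is positive for all Schubert varieties in $G/P$ if and only if every fundamental weight which is a character of $P$ is minuscule (Theorem~\ref{thm:GP}).
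\item[(4)] In types $E_6$, $E_7$ and $E_8$ there are curve-spanned Schubert varieties for which $\psi_w$ is not an isomorphism (Theorem~\ref{thm:E}).
\end{enumerate}

We add a few comments on these statements. Firstly, each of (1) and (3) extends the theorem of \cite{ALP}, which we do not use; Schubert varieties of type A are curve-spanned by the theorem of Lakshmibai and Seshadri \cite{LS}. Secondly, it is well known that Schubert varieties of other types need not be curve-spanned \cite{Po,BL}. The necessity of this condition in (1) is a short application of Carrell's method of deformation and invariant curves \cite{C94,C95}. We claim no priority for that direction, or for the mere existence of negative examples. The substance of (1) is the converse, and (4) shows that the converse depends on the Lie type. Thirdly, our results also decide when the reduction in \cite{BC,HR} can be omitted (Proposition~\ref{prop:flat}). Finally, in types $E$ and $F_4$ we give a necessary condition and a sufficient condition on $w$, but not a complete list, and we do not decide whether (1) holds in type $F_4$.

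\section{Background on Schubert varieties}\label{sec:background}

Here we fix notation and introduce the conditions which appear in our theorems. General references are \cite{BL,BB}.

We take $G$ simply connected, with maximal torus $T\subset B$ and Weyl group $W$. Write $\fg\supset\fb=\ft\oplus\fn$ for the Lie algebras, and $U^-$ for the unipotent radical of the opposite Borel subgroup $B^-$. A root $\gamma$ has root vector $e_\gamma$, root subgroup $U_\gamma$, reflection $s_\gamma$ and height $\hgt\gamma$. The simple roots $\alpha_i$ are numbered as in Bourbaki, with reflections $s_i$, fundamental weights $\omega_i$ and Chevalley generators $e_i,f_i$. Put $e=\sum_i e_i$.

We identify $W$ with the set of $T$-fixed points of $X=G/B$. Let $X_w$ and $X^w$ be the closures of the $B$-orbit and the $B^-$-orbit of $w$, and let $[1,w]=\{u\in W\mid u\le w\}$. For $\xi\in\fg$, the \textbf{zero scheme} $Z(\xi)\subset X$ is defined by the condition $\Ad(g^{-1})\xi\in\fb$ on $gB$. The scheme $Z:=Z(e)$ is supported at the point $1$.

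\begin{definition}
An \textbf{essential element} of $w$ is a minimal element of $W\setminus[1,w]$ (cf.\ \cite{RWY}).
\end{definition}

An essential element $v$ has exactly one right descent and exactly one left descent. Indeed, Deodhar's criterion \cite[\S2.6]{BB} gives a maximal parabolic subgroup of $W$ for which the minimal coset representative of $v$ is not below $w$. By minimality this representative is $v$. The same argument applies to inverses.

\begin{definition}
An element of $W$ is \textbf{tight} if none of its reduced words has three consecutive letters $i,j,i$ with $\langle\alpha_j,\alpha_i^\vee\rangle=-1$.
\end{definition}

In simply laced types these are the fully commutative elements \cite{St96}. In general they are the commutative elements of \cite{FS}, up to exchanging long and short roots.

For $x\in W$, the space $T_xX$ has a basis of vectors $e_\gamma\cdot x$ with distinct weights, indexed by the roots $\gamma$ with $x^{-1}\gamma<0$. The vector $e_\gamma\cdot x$ is tangent to the \textbf{$T$-curve} $\overline{U_\gamma x}$. This curve joins $x$ to $s_\gamma x$, and it lies in $X_w$ exactly when both endpoints do \cite{C94}. Thus $X_w$ is curve-spanned if and only if
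\[
\dim T_xX_w=\#\{\gamma>0\mid s_\gamma x\le w\}\qquad\text{for all }x\le w.
\]
Equivalently, every $T$-curve tangent to $X_w$ at a fixed point is contained in $X_w$.

\section{Families of zero schemes}\label{sec:family}

In this section we express our question as the flatness of a family, whose general fiber comes from a regular semisimple element and whose special fiber is $X_w\cap Z$. The construction is that of \cite{C95,BC,HR}. We give the proofs because we need explicit formulas.

Let $\cZ\subset\ft\times X$ be the scheme defined by $\Ad(g^{-1})(e+h)\in\fb$, and put $S=\CC[\ft]$. The scheme $\cZ$ is preserved by the $\CC^\times$-action which has weight $1$ on $\ft$ and weight $\hgt\gamma$ on $U_{-\gamma}$. Every point of $\cZ$ flows to $(0,1)$, so $\cZ$ lies in the chart $\ft\times U^-$, and $\CC[\cZ]$ is positively graded. On $\cZ$ we have
\begin{equation}\label{eq:hprime}
\Ad(g^{-1})(e+h)=e+h',\qquad g\in U^-,\quad h'\in\ft.
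\end{equation}
Given a reduced word $u=s_{i_1}\cdots s_{i_k}$, put $\beta_r=s_{i_1}\cdots s_{i_{r-1}}\alpha_{i_r}$ and
\begin{equation}\label{eq:section}
g_u(h)=\exp(-\beta_1(h)f_{i_1})\cdots\exp(-\beta_k(h)f_{i_k}).
\end{equation}
Products of this form are familiar from \cite{FK,Bi}. Clearly $g_u(h)B\in X_u$. The identity $\Ad(\exp(\alpha_i(h)f_i))(e+h)=e+s_ih$ shows that $(h,g_u(h))\in\cZ$, with $h'=u^{-1}h$.

\begin{lemma}\label{lem:borel}
The map $(h,g)\mapsto(h,h')$ is an isomorphism $\cZ\to\ft\times_{\ft/W}\ft$.
\end{lemma}

\begin{proof}
An invariant polynomial takes the same value on $e+h$ and $h$, so the map is well defined. Its differential at the origin is $(h,\eta)\mapsto(h,h+[e,\eta])$. This is injective because $\operatorname{ad}e$ is injective on the Lie algebra of $U^-$. By the graded Nakayama lemma, the map is a closed immersion. The target is finite, flat and generically \'etale over $\ft$, so it is the reduced union of the graphs $h'=u^{-1}h$. Each graph is in the image by \eqref{eq:section}.
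\end{proof}

Borel's presentation now identifies $\CC[\cZ]$ with $H_T^*(X)$, with degree $k$ corresponding to $H_T^{2k}$. Restriction to the fixed point $u$ becomes evaluation at $(h,g_u(h))$. The classes $\sigma_v$ of the $X^v$ form an $S$-basis. For any lower set $\Gamma\subset W$, the classes vanishing on $\Gamma$ are spanned by the $\sigma_v$ with $v\notin\Gamma$. In particular, the kernel of the surjection $H_T^*(X)\to H_T^*(X_w)$ is $I_w=\bigoplus_{v\not\le w}S\sigma_v$.

Let $J_w\subset\CC[\cZ]$ be the ideal of $\cZ_w:=\cZ\cap(\ft\times X_w)$. In \eqref{eq:hprime}, the element $h'$ is the image of $\Ad(g^{-1})(e+h)$ in $\fb/\fn$, and can be computed with any representative of $gB$. It therefore equals $u^{-1}h$ when $g\in BuB$. So $\cZ_w$ is, as a set, the union of the graphs indexed by $u\le w$, and $I_w=\sqrt{J_w}$. We obtain an exact sequence
\begin{equation}\label{eq:exact}
0\to I_w/J_w\to\CC[\cZ_w]\to H_T^*(X_w)\to0,
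\end{equation}
and $\psi_w$ is the specialization of its last map at $h=0$.

\begin{proposition}\label{prop:flat}
The following are equivalent:
\begin{enumerate}
\item $\psi_w$ is an isomorphism;
\item $\dim\CC[X_w\cap Z]\le\#[1,w]$;
\item $\cZ_w$ is reduced, that is, $\CC[\cZ_w]=H_T^*(X_w)$;
\item $\cZ_w$ is flat over $\ft$.
\end{enumerate}
\end{proposition}

\begin{proof}
The $S$-module $H_T^*(X_w)$ is free of rank $\#[1,w]$, so \eqref{eq:exact} splits. Hence $\psi_w$ is surjective with kernel $(I_w/J_w)\otimes_S\CC$, and the graded Nakayama lemma gives the equivalence of (1), (2) and (3). For regular $h$ the fiber of $\cZ$ is reduced, so the fiber of $\cZ_w$ consists of $\#[1,w]$ reduced points. Thus $I_w/J_w$ is a torsion module, and (3) is equivalent to (4).
\end{proof}

\section{Obstructions from tangent curves}\label{sec:tangent}

Our aim here is a pair of necessary conditions, valid in every Lie type.

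\begin{proposition}\label{prop:necessary}
If $\psi_w$ is an isomorphism, then $X_w$ is curve-spanned. If $X_w$ is curve-spanned, then every essential element of $w$ is tight.
\end{proposition}

The first obstruction is already visible on a quadric.

\begin{example}
Let $Q\subset\PP^4$ be given by $2z_0z_4-2z_1z_3+z_2^2=0$, and let $e$ be a single Jordan block. Its zero scheme on $Q$ is the point $[1:t:t^2:t^3:t^4]$ over $\CC[t]/(t^4)$. This scheme of length $4$ lies in the Schubert divisor $z_4=0$, whose cohomology has dimension $3$. Correspondingly, the conic $z_1=z_3=0$ is tangent to the divisor without lying in it.
\end{example}

We produce tangent vectors by taking commutators (cf.\ \cite{Po}).

\begin{lemma}\label{lem:commutator}
Let $\alpha$, $\beta$ and $\alpha+\beta$ be roots, and let $x\in W$. If $X_w$ contains $U_\alpha U_\beta x$ and $U_\beta U_\alpha x$, then $e_{\alpha+\beta}\cdot x\in T_xX_w$.
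\end{lemma}

\begin{proof}
Let $\varphi$ be a function near $x$ which vanishes on $X_w$. Apply $\partial_s\partial_t$ at $s=t=0$ to the identity
\[
\varphi(\exp(se_\alpha)\exp(te_\beta)x)-\varphi(\exp(te_\beta)\exp(se_\alpha)x)=0.
\]
The result is $d\varphi([e_\alpha,e_\beta]\cdot x)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:necessary}]
Suppose that the $T$-curve from $x\le w$ to $s_\beta x\not\le w$ is tangent to $X_w$, where $\beta>0$. Choose $h\in\ker\beta$ on which no other positive root vanishes. Then $e+h$ is $B$-conjugate to $\xi=h+ce_\beta$ for some $c$, and $c\neq0$ because $Z(e+h)$ is finite.

Consider any $y\in W$ with $y<s_\beta y$. On the $T$-curve joining these two points, $h$ acts trivially and $e_\beta$ has a double zero at $y$. So the length of $Z(\xi)\cap X_w$ at $y$ is at least $1$ if $y\le w$, and at least $2$ if $s_\beta y\le w$. By tangency it is also at least $2$ at $y=x$. The fiber of $\cZ_w$ over $h$ therefore has length greater than $\#[1,w]$. By Proposition~\ref{prop:flat}, $\psi_w$ is not an isomorphism.

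For the second claim, let $v=as_is_js_ib$ be a length-additive factorization of an essential element, with $\langle\alpha_j,\alpha_i^\vee\rangle=-1$. Put $x=ab$, $\alpha=-a\alpha_i$ and $\beta=-a\alpha_j$. The sets
\[
U_\alpha U_\beta x=aU_{-\alpha_i}U_{-\alpha_j}b,\qquad U_\beta U_\alpha x=aU_{-\alpha_j}U_{-\alpha_i}b
\]
meet only Schubert cells indexed by products of proper subwords of the given reduced word for $v$. These products are less than $v$, so both sets lie in $X_w$. The root $\gamma=\alpha+\beta=-as_i\alpha_j$ is negative, and $s_\gamma x=v>x$, so $x^{-1}\gamma<0$. By Lemma~\ref{lem:commutator}, the $T$-curve from $x$ to $v\not\le w$ is tangent to $X_w$.
\end{proof}

\begin{corollary}\label{cor:G2}
In type $G_2$, the map $\psi_w$ is an isomorphism if and only if $X_w$ is curve-spanned.
\end{corollary}

\begin{proof}
When $W$ is dihedral, exactly $\ell(w)$ of the $T$-curves in $X_w$ pass through each fixed point. So a curve-spanned $X_w$ is smooth. The scheme $X_w\cap Z$ then represents its top Chern class, and has length $\#[1,w]$.
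\end{proof}

\section{Equations from minuscule representations}\label{sec:minuscule}

We turn to sufficient conditions. The plan is to realize certain Schubert classes as equations of $X_w$, and then to show that these classes generate all the relations in $H^*(X_w)$.

Let $\omega$ be a minuscule weight, $Q$ its parabolic subgroup, and $W^Q$ the set of minimal coset representatives. The representation of highest weight $\omega$ has a weight basis $\xi_a$, $a\in W^Q$. We use the following standard facts \cite{Pr,St96}. The vector $f_i\xi_a$ is a nonzero multiple of $\xi_{s_ia}$ if $a<s_ia\in W^Q$, and is zero otherwise. Moreover, these relations $a<s_ia$ generate the Bruhat order on $W^Q$. It follows that for $a\le b$ in $W^Q$ we have $\ell(ba^{-1})=\ell(b)-\ell(a)$, and
\begin{equation}\label{eq:words}
f_{j_1}\cdots f_{j_k}\xi_a\in\CC^\times\xi_b\iff (j_1,\dots,j_k)\text{ is a reduced word for }ba^{-1}.
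\end{equation}

\begin{definition}
An element $v\in W$ is \textbf{skew} if $v=ba^{-1}$ for some minuscule weight and some $a\le b$ in $W^Q$. Equivalently, $v$ has a word $(j_1,\dots,j_k)$ such that $f_{j_1}\cdots f_{j_k}$ is nonzero on some minuscule representation.
\end{definition}

Passing to dual representations shows that the inverse of a skew element is skew. The goal of this section is the next result.

\begin{proposition}\label{prop:sufficient}
If every essential element of $w$ is skew, then $\psi_w$ is an isomorphism.
\end{proposition}

\begin{lemma}\label{lem:equation}
If $v$ is skew and $v\not\le w$, then $\sigma_v\in J_w$.
\end{lemma}

\begin{proof}
Write $v=ba^{-1}$. For $g\in U^-$, let $\varphi(g)$ be the coefficient of $\xi_b$ in $g\xi_a$. This function is homogeneous of degree $\ell(v)$. Let $(i_1,\dots,i_k)$ be a reduced word for $u\in W$. Since each $f_i^2$ acts as zero, \eqref{eq:words} shows that
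\[
\varphi(\exp(t_1f_{i_1})\cdots\exp(t_kf_{i_k}))
\]
has one nonzero monomial for each subword which is a reduced word for $v$, and no others. These products of exponentials are dense in $X_u$. Hence $\varphi$ vanishes on $X_u\cap U^-$ whenever $u\not\ge v$. In particular $\varphi|_{\cZ}\in J_w$, and $\varphi|_{\cZ}$ is an $S$-linear combination of the $\sigma_u$ with $u\ge v$. By degree it is a scalar multiple of $\sigma_v$. The scalar is nonzero, because $\varphi(g_v(h))$ is a nonzero multiple of $\beta_1(h)\cdots\beta_{\ell(v)}(h)$.
\end{proof}

Write $\bar\sigma_u\in H^*(X)$ for the ordinary Schubert class.

\begin{lemma}\label{lem:generate}
Let $v$ be skew. Every $\bar\sigma_u$ with $u\ge v$ lies in the ideal generated by the $\bar\sigma_{v'}$ with $v'$ skew and $v'\ge v$.
\end{lemma}

\begin{proof}
Write $v=ba^{-1}$. For $a'\le a$ and $b'\ge b$ in $W^Q$, put
\[
\Omega_{a',b'}=\{(gB,z)\in X\times G/Q\mid z\in gBa'Q/Q,\ z\in B^-b'Q/Q\}.
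\]
The union $\Omega$ of these strata is closed, and the strata can be ordered so that their partial unions are closed. Let $\pi\colon\Omega\to X$ be the projection.

We first find the images of the strata. The set $\pi(\Omega_{a',b'})=B^-b'Qa'^{-1}B/B$ is irreducible and $B^-$-stable, and it contains $v':=b'a'^{-1}$. If it contains $y\in W$, then $ByBa'Q/Q$ meets $B^-b'Q/Q$, which forces $\ell(y)+\ell(a')\ge\ell(b')$. Hence its closure is $X^{v'}$. The factorization $v'=(b'b^{-1})\,v\,(aa'^{-1})$ is length-additive, so $v'\ge v$. Thus $\pi(\Omega)=X^v$.

Next we consider rational Chow groups. A subgroup of $U^-$ acts simply transitively on the cell $B^-b'Q/Q$. So $\Omega_{a',b'}$ is the product of this cell with the orbit of $v'\in X$ under the parabolic subgroup $b'Qb'^{-1}$. That orbit is an affine space bundle over the orbit $D$ of the Levi subgroup containing $T$, and $D$ is the full flag variety of this Levi subgroup. By \cite[Proposition~1.9]{Fu}, restriction to $D$ is an isomorphism $A^*(\Omega_{a',b'})\to A^*(D)$. The latter ring is generated by line bundles coming from $X$. Therefore $A^*(X)\to A^*(\Omega_{a',b'})$ is surjective.

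By the localization sequence, the classes $[\overline{\Omega_{a',b'}}]$ generate $A_*(\Omega)$ as an $A^*(X)$-module. Each pushes forward to a multiple, possibly zero, of the corresponding $[X^{v'}]$. Since $\Omega\to X^v$ is proper and surjective, $A_*(\Omega)\to A_*(X^v)$ is surjective. The lemma follows from the projection formula.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sufficient}]
The kernel of $H^*(X)\to H^*(X_w)$ is spanned by the $\bar\sigma_u$ with $u$ above some essential element. By Lemma~\ref{lem:generate}, it is generated by classes $\bar\sigma_{v'}$ with $v'$ skew and $v'\not\le w$. By Lemma~\ref{lem:equation}, these vanish on $X_w\cap Z$.
\end{proof}

\section{Schubert varieties of orthogonal groups}\label{sec:BD}

For orthogonal groups, the necessary conditions of Section~\ref{sec:tangent} and the sufficient condition of Section~\ref{sec:minuscule} turn out to agree.

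\begin{theorem}\label{thm:BD}
In types $B_n$ and $D_n$, the following are equivalent:
\begin{enumerate}
\item $\psi_w$ is an isomorphism;
\item $X_w$ is curve-spanned;
\item every essential element of $w$ is tight.
\end{enumerate}
\end{theorem}

We first set up notation, which also serves in type $C_n$. Regard $W$ as a group of signed permutations, with $u(\epsilon_a)=\epsilon_{u(a)}$ and $\epsilon_{-a}=-\epsilon_a$. The values are ordered by
\begin{equation}\label{eq:order}
1\prec2\prec\dots\prec n\prec-n\prec\dots\prec-1.
\end{equation}
Define
\[
d_u(p,q)=\#\{1\le a\le p\mid 1\le u(a)\le q\},\qquad m_u(p,q)=\#\{1\le a\le p\mid 1\le -u(a)\le q\}.
\]
Let $F_\bullet$ be the standard isotropic flag, and let $V_\bullet$ lie in the Schubert cell of $u$. Then $d_u(p,q)=\dim(V_p\cap F_q)$, and $m_u(p,q)$ is the rank of the pairing between $V_p$ and $F_q$. By semicontinuity,
\begin{equation}\label{eq:monotone}
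u\le u'\implies d_u(p,q)\ge d_{u'}(p,q)\text{ and }m_u(p,q)\le m_{u'}(p,q)\text{ for all }p,q.
\end{equation}

Our analysis of reduced words follows \cite{St97}. In a reduced word for a tight element, commuting letters past one another gives the following property.
\begin{itemize}
\item[$(*)$] Between two successive occurrences of a letter $k$ there are at least two occurrences of neighbors of $k$ in the Dynkin diagram, or else exactly one, of a letter $j$ with $\langle\alpha_j,\alpha_k^\vee\rangle=-2$.
\end{itemize}
The second alternative requires $(k,j)=(n,n-1)$ in type $B_n$, or $(k,j)=(n-1,n)$ in type $C_n$.

\begin{lemma}\label{lem:up}
Let $k\le n-1$ in types $B_n$ and $C_n$, or $k\le n-2$ in type $D_n$. In a reduced word for a tight element, any two occurrences of $k$ enclose a neighbor larger than $k$.
\end{lemma}

\begin{proof}
Otherwise, by $(*)$, two successive occurrences of $k$ enclose two occurrences of $k-1$. This is impossible for $k=1$. For $k>1$, those two enclose another $k$ by induction, which is a contradiction.
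\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BD}]
By Propositions~\ref{prop:necessary} and~\ref{prop:sufficient}, it is enough to show that a tight essential element $v$ is skew. Fix a reduced word for $v$.

The spin representation of $B_n$, and the sum of the two half-spin representations of $D_n$, have bases indexed by $\{+,-\}^n$. For $k<n$, the operator $f_k$ lowers the $k$-th sign and raises the $(k+1)$-st. The operator $f_n$ lowers the last sign in type B and the last two signs in type D. An operator gives zero when its change is impossible. So $v$ is skew provided that, at each position, the raising and lowering letters alternate in the word.

Consider type B. We claim that any two occurrences of $k$ enclose a $k-1$; in particular the letter $1$ occurs at most once. For $k=n$ this follows from $(*)$. If it failed for some $k<n$, two successive occurrences of $k$ would enclose two occurrences of $k+1$, and it would fail for $k+1$. The claim and Lemma~\ref{lem:up} give the required alternation.

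Now consider type D, and call the letters $n-1$ and $n$ terminal. Suppose first that any two terminal letters in the word enclose an $n-2$. The same descending induction shows that any two occurrences of $k\le n-2$ enclose a $k-1$. Two successive occurrences of one terminal letter enclose two occurrences of $n-2$, and hence, by Lemma~\ref{lem:up}, the other terminal letter. Together with Lemma~\ref{lem:up}, this gives alternation at every position.

Otherwise, two successive terminal letters enclose no $n-2$. They are distinct, and they commute with each other and with all letters between them. Suppose that there is a further terminal letter, and take the nearest one on one side. After interchanging the pair if necessary, we get two equal terminal letters enclosing no terminal letter. This contradicts $(*)$ and Lemma~\ref{lem:up}. Hence $v=u_1s_{n-1}s_nu_2$ with $u_1,u_2\in\langle s_1,\dots,s_{n-2}\rangle$. In particular $v(n)=-n$, and exactly one other value of $v$ is negative.

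Let $p$ and $q$ be the right and left descents of $v$. If one of them is terminal, then $v$ or $v^{-1}$ lies in $W^Q$ for a minuscule weight, and we are done. Assume $p,q\le n-2$. Then
\[
v(1)\prec\dots\prec v(p),\qquad 0<v(p+1)<\dots<v(n-1),
\]
and likewise for $v^{-1}$ and $q$. Therefore $v(p)=-q$. Put $d=d_v(p,q)$. If $d+1=\min(p,q)$, then $v$ is increasing on $\{1,\dots,n-1\}\setminus\{p\}$, so
\[
v=s_q\cdots s_{n-2}s_{n-1}s_ns_{n-2}\cdots s_p.
\]
This word is nonzero on the vector representation, so $v$ is skew.

It remains to exclude $d+1<\min(p,q)$. Call $(d_u(p,q),m_u(p,q))$ the type of $u$. If $u$ has type $(d',m')$, then exactly $n-p-q+d'+m'$ indices $b>p$ satisfy $|u(b)|>q$. Since $v(n)=-n$, we have $d+1>p+q-n$. There are two ways to lower an element $u$ of type $(d',m')$.
\begin{itemize}
\item[(i)] If $d'+m'<\min(p,q)$, choose $a\le p<b$ with $|u(b)|\le q<|u(a)|$. Right multiplication by the reflection in one of $\epsilon_a\pm\epsilon_b$ gives an element of type $(d'+1,m')$.
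\item[(ii)] If $m'\ge1$ and $d'+m'>p+q-n$, choose $a\le p<b$ with $1\le-u(a)\le q<|u(b)|$. Exchanging these entries gives an element of type $(d',m'-1)$.
\end{itemize}
In both cases the new element is comparable with $u$, so it is smaller by \eqref{eq:monotone}.

Both moves apply to $v$, and they produce elements of $[1,w]$. Hence $m_w(p,q)\ge1$ and $d_w(p,q)\le d$. Now start from $w$. At a type $(d',m')\ne(d,1)$ with $d'\le d$ and $m'\ge1$, apply (ii) if $m'>1$ and $d'+m'>p+q-n$. In every other case $d'+m'<d+1$, so $d'<d$ and we apply (i). We eventually reach an element $u\le w$ of type $(d,1)$.

In $W(B_n)$, the type determines the double coset with respect to $\mathfrak S_q\times W(B_{n-q})$ and $\mathfrak S_p\times W(B_{n-p})$. Write $u=yvz$ accordingly. The numbers of sign changes in $y$ and $z$ have the same parity. We can make both even, because the sign change at $n$ commutes with $v$. So $u$ lies in the parabolic double coset of $W(D_n)$ whose minimal element is $v$. This gives $v\le u\le w$, a contradiction.
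\end{proof}

\section{Schubert varieties of symplectic groups}\label{sec:C}

In type C, tightness of the essential elements is not sufficient, and skewness is not the appropriate substitute. We use instead a description by incidence conditions and bound the length of $X_w\cap Z$ directly.

Let $\Lambda$ be a set of triples of integers $(p,q,d)$ with $0\le p,q\le n$. Define the lower set
\[
\Gamma_n(\Lambda)=\{u\in W(C_n)\mid m_u(p,q)=0\text{ and }d_u(p,q)\ge d\text{ for all }(p,q,d)\in\Lambda\}.
\]

\begin{theorem}\label{thm:C}
In type $C_n$, the following are equivalent:
\begin{enumerate}
\item $\psi_w$ is an isomorphism;
\item $X_w$ is curve-spanned;
\item $[1,w]=\Gamma_n(\Lambda)$ for some $\Lambda$, that is,
\[
X_w=\{V_\bullet\mid V_p\perp F_q\text{ and }\dim(V_p\cap F_q)\ge d\text{ for all }(p,q,d)\in\Lambda\}.
\]
\end{enumerate}
\end{theorem}

\begin{example}
Take $w=(-1,2,-3)$ in $W(B_3)=W(C_3)$. In both types $X_w=\{V_2\cap F_2\ne0\}$, and the only essential element is $s_2s_1s_3s_2$, which is tight. So $\psi_w$ is an isomorphism in type $B_3$. It is not one in type $C_3$, since $m_w(p,q)\ge1$ for all $p,q\ge1$.
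\end{example}

The main computation is the next lemma. Its proof filters by the powers of one variable, as Garsia and Procesi \cite{GP} do for Springer fibers. For a module presented by a $p\times p$ matrix, $\Fitt_j$ denotes the ideal of minors of size $p-j$. This ideal depends only on the module. It is zero for $j<0$ and is the unit ideal for $j\ge p$.

\begin{lemma}\label{lem:bound}
Let $A$ be a commutative $\CC$-algebra generated by $z_1,\dots,z_n$ such that $\prod_a(t^2-z_a^2)=t^{2n}$ in $A[t]$. Put $\chi_p=\prod_{a\le p}(t-z_a)$. Suppose that for all $(p,q,d)\in\Lambda$ we have
\begin{equation}\label{eq:relations}
\chi_p\mid t^{2n-q}\qquad\text{and}\qquad\Fitt_{d-1}\bigl(A[t]/(\chi_p,t^q)\bigr)=0.
\end{equation}
Then $\dim A\le\#\Gamma_n(\Lambda)$.
\end{lemma}

\begin{proof}
A triple with $p=0$ is vacuous if $d\le0$, and forces $A=0$ if $d>0$. So we may assume $p\ge1$ for every triple. We use induction on $n$, the case $n=0$ being clear.

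Put $z=z_1$, so that $z^{2n}=0$. For $1\le k\le 2n$, let $A_k$ be the quotient of $A$ by the annihilator of the cyclic module $z^{k-1}A/z^kA$. Then $\dim A=\sum_k\dim A_k$. The element $z$ vanishes in $A_k$, as does every element killed by $z^{k-1}$. In particular $\prod_{a\ge2}(t^2-z_a^2)=t^{2n-2}$ in $A_k[t]$.

Each triple gives $z^{2n-q}=0$. Hence $A_k=0$ unless $k\le2n-q$ for every triple. For such $k$, form $\Lambda_k$ by the replacement
\[
(p,q,d)\longmapsto\begin{cases}(p-1,q-1,d-1)&\text{if }k\le q,\\ (p-1,q,d)&\text{if }q<k\le 2n-q.\end{cases}
\]
Consider the elements of $\Gamma_n(\Lambda)$ whose first entry is the $k$-th term of \eqref{eq:order}. Deleting this entry and renumbering gives a bijection with $\Gamma_{n-1}(\Lambda_k)$. It therefore suffices to verify \eqref{eq:relations} for $A_k$ and $\Lambda_k$, with generators $z_2,\dots,z_n$. Fix a triple and write $\chi_p=(t-z)\chi'$.

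Suppose $k\le q$. Over $A_k$ we have $\chi_p=t\chi'$, so $\chi'$ divides $t^{2n-q-1}=t^{2(n-1)-(q-1)}$. The condition on Fitting ideals follows from the isomorphism of $A_k$-modules
\[
A_k[t]/(t\chi',t^q)\cong A_k\oplus A_k[t]/(\chi',t^{q-1}).
\]

Suppose $q<k\le 2n-q$, so that $q<n$. Multiplication by $t^q$ on $A[t]/(\chi_p)$ is block triangular. Its diagonal blocks are the scalar $z^q$ and multiplication by $t^q$ on $A[t]/(\chi')$. Hence $z^q$ kills $\Fitt_{d-1}(A[t]/(\chi',t^q))$, and this ideal vanishes in $A_k$.

For the divisibility, regard $z$ for a moment as an indeterminate, and consider the polynomials
\[
\rho_1=\frac{t^{2n}-z^{2n}}{t^2-z^2},\qquad \rho_2=\frac{t^{2n-q}-z^{2n-q}}{t-z},\qquad \rho_3=\frac{t^q-(-z)^q}{t+z}.
\]
Since $2n-q>q$, we have $(t^2-z^2)(\rho_1-\rho_2\rho_3)\equiv(-z)^qt^{2n-q}$ modulo $z^{q+1}$. Therefore
\[
\rho_1-\rho_2\rho_3=(-z)^q\,(t^{2n-2-q}+z\rho_4)\qquad\text{for some }\rho_4\in\ZZ[t,z].
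\]
In $A[t]$ we have $(t^2-z^2)\rho_1=t^{2n}$ and $(t-z)\rho_2=t^{2n-q}$. Cancelling monic factors shows that $\chi'$ divides both $\rho_1$ and $\rho_2$. So the remainder of $t^{2n-2-q}+z\rho_4$ on division by $\chi'$ is killed by $z^q$. It vanishes over $A_k$, and thus $\chi'$ divides $t^{2(n-1)-q}$ in $A_k[t]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Proposition~\ref{prop:necessary} shows that (1) implies (2).

Assume (3), and put $A=\CC[X_w\cap Z]$. Over $A$, equation \eqref{eq:hprime} reads
\[
g^{-1}eg=e+\operatorname{diag}(z_1,\dots,z_n,-z_n,\dots,-z_1),
\]
and the $z_a$ generate $A$ by Lemma~\ref{lem:borel}. Comparing characteristic polynomials gives $\prod_a(t^2-z_a^2)=t^{2n}$. The matrix on the right is bidiagonal with units above the diagonal. So the summand $V_p=gF_p$ of $A^{2n}$, with $t$ acting as $e$, is isomorphic to $A[t]/(\chi_p)$.

We have $F_q=\ker e^q$ and $F_q^\perp=\ker e^{2n-q}$. For $(p,q,d)\in\Lambda$, the map $e^{2n-q}|_{V_p}$ and the minors of size $p-d+1$ of $e^q|_{V_p}$ vanish on the reduced variety $X_w$. They therefore vanish in $A$, which gives \eqref{eq:relations}. Lemma~\ref{lem:bound} and Proposition~\ref{prop:flat} yield (1).

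Finally assume (2), and let $\Lambda$ consist of the triples $(p,q,d_w(p,q))$ with $m_w(p,q)=0$. Then $[1,w]\subset\Gamma_n(\Lambda)$. Suppose that the inclusion is strict, so that $\Gamma_n(\Lambda)$ contains an essential element $v$. In type C the converse of \eqref{eq:monotone} holds \cite[\S8.1]{BB}. Hence for some $(p,q)$ we have $d_v(p,q)<d_w(p,q)$ or $m_v(p,q)>m_w(p,q)$. Since $v\in\Gamma_n(\Lambda)$, necessarily $m_w(p,q)\ge1$.

By Proposition~\ref{prop:necessary}, $v$ is tight. By $(*)$ and Lemma~\ref{lem:up}, the letter $n$ occurs at most once in a reduced word for $v$. Thus $m_v(p,q)\le1$, and we must have $d_v(p,q)<d_w(p,q)$.

Right multiplication by $s_k$ does not change $d(p',q)$ when $p'\ne k$. So the right descent of $v$ is $p$, and $vs_p\le w$ gives
\[
d_w(p-1,q)\le d_v(p-1,q)\le d_v(p,q)<d_w(p,q).
\]
Hence $1\le w(p)\le q$. Symmetrically, $1\le w^{-1}(q)\le p$. Let $y$ be obtained from $w$ by exchanging the entries $q$ and $w(p)$, if they differ. Then $y\le w$, $y(p)=q$ and $d_y(p,q)=d_w(p,q)$. Since $m_w(p,q)\ge1$, there are $1\le a<p$ and $1\le c<q$ with $y(a)=-c$.

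Let $x$ be obtained from $y$ by replacing $-c$ with $c$. Let $G'\cong\mathrm{Sp}_4$ be the subgroup with simple roots $\alpha=2\epsilon_q$ and $\beta=\epsilon_c-\epsilon_q$. The orbit $G'x$ is the flag variety of $G'$, with base point $x$ fixed by $B\cap G'$, and $y=s_\beta s_\alpha s_\beta x$. Thus $X_w$ contains the Schubert variety of $G'x$ indexed by $s_\beta s_\alpha s_\beta$, and so it contains $U_{-\alpha}U_{-\beta}x$ and $U_{-\beta}U_{-\alpha}x$.

By Lemma~\ref{lem:commutator}, the $T$-curve from $x$ to $x'=s_{\alpha+\beta}x$ is tangent to $X_w$. But $x'(a)=-q$ and $x'(p)=-c$, so $d_{x'}(p,q)=d_w(p,q)-1$ and $x'\not\le w$. This contradicts (2).
\end{proof}

\section{Partial flag varieties}\label{sec:GP}

We now apply Sections~\ref{sec:tangent} and~\ref{sec:minuscule} to $G/P$, for any $G$ and any parabolic subgroup $P\supset B$. Let $Z_P$ be the zero scheme of $e$ on $G/P$. There is a graded isomorphism $\CC[Z_P]\cong H^*(G/P)$ \cite{AC}, and for each Schubert variety $Y\subset G/P$ it induces a surjection $\psi_Y\colon\CC[Y\cap Z_P]\to H^*(Y)$ \cite{C95,BC}.

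\begin{theorem}\label{thm:GP}
The map $\psi_Y$ is an isomorphism for every Schubert variety $Y\subset G/P$ if and only if $\omega_i$ is minuscule for every $s_i\notin W_P$. In particular, for $P=B$ this happens only in type A.
\end{theorem}

\begin{lemma}\label{lem:pullback}
Let $X_w\subset X$ be the preimage of $Y$. Then $\psi_Y$ is an isomorphism if and only if $\psi_w$ is.
\end{lemma}

\begin{proof}
Inside the preimage of $Z_P$, the finite scheme $Z$ is the zero scheme of a section of the relative tangent bundle. So it is a relative complete intersection over $Z_P$. It is therefore flat, and its degree is the Euler characteristic $\#W_P$ of $P/B$. Hence $\dim\CC[X_w\cap Z]=\#W_P\cdot\dim\CC[Y\cap Z_P]$. We also have $\dim H^*(X_w)=\#W_P\cdot\dim H^*(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GP}]
Suppose that the stated weights are minuscule, and let $X_w$ be the preimage of $Y$. The set $[1,w]$ is stable under right multiplication by $W_P$. So the unique right descent $i$ of an essential element $v$ satisfies $s_i\notin W_P$. Then $v$ is a minimal coset representative for the minuscule weight $\omega_i$, and is skew. Proposition~\ref{prop:sufficient} applies.

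Conversely, suppose that $s_i\notin W_P$ and $\omega_i$ is not minuscule. By Chevalley's formula, $X_{w_0s_i}$ is the zero scheme of a section of the line bundle attached to $\omega_i$. It is the preimage of a Schubert divisor in $G/P$. Choose $\beta>0$ with $\langle w_0\omega_i,\beta^\vee\rangle\le-2$. The line bundle has degree at least $2$ on the $T$-curve joining $w_0$ to $s_\beta w_0$. This curve meets the $T$-stable divisor $X_{w_0s_i}$ only at $s_\beta w_0$, so it is tangent there. Proposition~\ref{prop:necessary} and Lemma~\ref{lem:pullback} finish the proof.
\end{proof}

\section{A Schubert variety in the adjoint variety of $E_6$}\label{sec:E}

One might expect the equivalence of (1) and (2) in Theorems~\ref{thm:BD} and~\ref{thm:C} to hold in all types. We close with a concrete computation showing that it does not.

\begin{theorem}\label{thm:E}
In each of the types $E_6$, $E_7$ and $E_8$ there is a curve-spanned Schubert variety $X_w$ for which $\psi_w$ is not an isomorphism.
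\end{theorem}

\begin{proof}
The flag variety of $E_6$ is a Schubert variety in those of $E_7$ and $E_8$, with the same $T$-curves and the same vector field. So it suffices to treat $E_6$.

The highest root is $\theta=\omega_2$, of height $11$. Let $G/P\subset\PP(\fg)$ be the orbit of $[e_\theta]$. The Levi subgroup of $P$ has type $A_5$; let $\theta'$ be its highest root. We take $Y=\overline{B[e_{-\theta'}]}$, and let $X_w$ be its preimage in $X$. The $B$-module generated by $e_{-\theta'}$ is $\fm=\mathfrak{sl}_6+\fn$. By Ramanathan's theorem \cite{Ra}, the ideal of a Schubert variety in the homogeneous coordinate ring of $G/P$ is generated by linear forms. Thus $Y=G/P\cap\PP(\fm)$ as schemes.

The fixed points of $G/P$ are the $[e_\gamma]$. The $T$-curves through $[e_\gamma]$ are lines, together with one conic lying in the plane spanned by $e_\gamma$, $\gamma^\vee$ and $e_{-\gamma}$. A line tangent to $Y$ lies in $\PP(\fm)$. If the conic is tangent to $Y$, then $\gamma^\vee\in\fm$, so $\gamma$ is a root of $A_5$ and the conic also lies in $\PP(\fm)$. Each $T$-curve in $X$ is either contracted in $G/P$ or mapped isomorphically onto a $T$-curve. Hence $X_w$ is curve-spanned.

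Put $A=\CC[Z_P]$. The Schubert cell of $[e_\gamma]$ has dimension $11-\hgt\gamma$ for $\gamma>0$, and $10-\hgt\gamma$ for $\gamma<0$. There is only one root of height $9$, so $\dim A_2=1$. The cells of dimension $13$ outside $Y$ correspond to the two roots $-(\alpha_2+\alpha_3+\alpha_4)$ and $-(\alpha_2+\alpha_4+\alpha_5)$. So the kernel of $A\to H^*(Y)$ has dimension $2$ in degree $13$.

Let $z\in\fg\otimes A$ be the tautological point of $Z_P$, normalized so that the coefficient of $e_\theta$ is $1$. Then $[e,z]=\lambda z$ for some $\lambda\in A_1$. Let $\kappa$ be the Killing form. The ideal of $Y\cap Z_P$ is generated by the $\kappa(\xi,z)$ with $\xi\in\fm^\perp$, and $\kappa(\xi,z)$ has degree $11+j$ when $\xi$ has height $j$.

The space $\fm^\perp$ is the sum of $\CC\theta^\vee$ and the nilradical of the Lie algebra of $P$. Its parts of heights $0$, $1$ and $2$ are the lines spanned by $\theta^\vee$, $e_{\alpha_2}$ and $e_{\alpha_2+\alpha_4}$. Up to nonzero scalars, these vectors are $\theta^\vee$, $[e,\theta^\vee]$ and $[e,[e,\theta^\vee]]$. Since
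\[
\kappa([e,\xi],z)=-\lambda\,\kappa(\xi,z),
\]
the ideal of $Y\cap Z_P$ in degree $13$ is $A_2\cdot\kappa(\theta^\vee,z)$, which has dimension at most $1$. Hence $\psi_Y$ is not injective, and by Lemma~\ref{lem:pullback} neither is $\psi_w$.
\end{proof}

\end{document}
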